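\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}

\title{The Erd\H{o}s--Heilbronn problem for products in a prescribed order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newenvironment{proof}{\par\medskip\noindent{\bf Proof: }}
  {\unskip\hfill$\Box$\par\bigskip}
\newenvironment{proofof}[1]{\par\medskip\noindent{\bf Proof of #1: }}
  {\unskip\hfill$\Box$\par\bigskip}
\def\zet{\mathbb{Z}}
\def\cG{\mathcal{G}}
\def\gen#1{\langle #1 \rangle}

\begin{document}
\maketitle

\begin{abstract}
Let $a_1,\ldots,a_m$ be distinct elements of a group of odd order $n$.
We prove that if $m \ge C\sqrt{n}$, where $C$ is an absolute constant,
then some nonempty subsequence has product $1$ in the order in which it
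is given. This was proved by Szemer\'edi for abelian groups, and by
Olson for all groups when the factors may be rearranged. More
generally, we show that such a constant exists for a class of finite
groups closed under subgroups and quotients if and only if the class
contains only finitely many dihedral groups.
\end{abstract}

\leftline{{\bfseries Keywords:\enspace} subset products, zero-sum problems,
approximate groups}
\leftline{{\bfseries MSC:\enspace} 11B75, 11P70, 20D60}

\section{Introduction}

Our groups are finite and, unless we say otherwise, written
multiplicatively. If ${\bf a} = (a_1,\ldots,a_m)$ is a sequence in a
group $G$, we put
$\Pi({\bf a}) = \{1,a_1\}\{1,a_2\}\cdots\{1,a_m\}$. Thus $\Pi({\bf a})$
consists of the products of subsequences of ${\bf a}$, each multiplied in
its given order. We call ${\bf a}$ \emph{free} if
$a_{i_1}\cdots a_{i_r} \ne 1$ whenever $r \ge 1$ and $i_1<\cdots<i_r$.
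A \emph{section} of $G$ is a quotient of a subgroup of $G$, and $\cG_k$
denotes the class of groups with no dihedral section of order greater
than $k$.

Erd\H{o}s and Heilbronn \cite{EH} conjectured that among any $C\sqrt n$
distinct residues modulo $n$ there are some whose sum is zero.
Szemer\'edi \cite{Sz} proved this for every abelian group of order $n$;
see \cite{HZ,Liu} for recent work on the abelian problem. Erd\H{o}s
\cite{Er} raised the question of whether the result extends to
nonabelian groups. That question has two readings, according to whether
or not the factors may be rearranged. Olson settled the first.

\begin{theorem}[Olson \cite{Ol}] \label{olson_thm}
Among any $3\sqrt n$ or more distinct elements of a group of order $n$
there are some whose product, in a suitable order, is $1$.
\end{theorem}

The order of magnitude is correct, as the residues $1,2,\ldots,m$ modulo
$\binom{m+1}{2}+1$ show. Under the second reading the statement fails
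for an elementary reason. In the dihedral group of maps
$x \mapsto \pm x+b$ of $\zet/m\zet$, with $m \ge 3$, let $a_i$ be the
reflection $x \mapsto i-x$. A subsequence of $(a_1,\ldots,a_m)$ of odd
length multiplies to a reflection. A nonempty one of even length
multiplies to the translation by $-(i_2-i_1)-(i_4-i_3)-\cdots$, a number
strictly between $-m$ and $0$. So half of the group forms a free
sequence.

The problem is therefore to decide in which groups the order can be
kept. Ordered products were studied by White \cite{Wh} and by Olson and
White \cite{OW}, who showed that a free sequence in a noncyclic group of
order $n$ has at most $n/2$ terms. Better estimates are known for
particular families, notably $p$-groups (see \cite{GJM}), but we know of
no earlier bound $o(n)$ for distinct elements of a general group of odd
order.

Before stating our answer we recall an addition theorem on which the
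proof relies throughout.

\begin{theorem}[Kemperman \cite{Ke}] \label{kemperman}
Let $X,Y \subseteq G$ both contain $1$, and suppose that $xy=1$ with
$x \in X$ and $y \in Y$ only when $x=y=1$. Then $|XY| \ge |X|+|Y|-1$.
\end{theorem}

It gives $|\Pi({\bf a})| \ge 1+m$ for a free sequence of length $m$, and
the dihedral example shows that no superlinear bound holds in general.
Our main theorem says that the growth is quadratic once large dihedral
sections are excluded.

\begin{theorem} \label{set_thm}
For every $k$ there is $c_k>0$ such that every free sequence ${\bf a}$
of $m$ distinct elements of a group in $\cG_k$ satisfies
$$
   |\Pi({\bf a})| \ge 1 + c_k m^2 .
$$
\end{theorem}

A group of odd order has no dihedral section, so the rearrangement in
Theorem \ref{olson_thm} is unnecessary there, at the price of a larger
constant.

\begin{corollary}
There is an absolute constant $C$ such that every sequence of at least
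$C\sqrt n$ distinct elements of a group of odd order $n$ has a nonempty
subsequence whose product, in the given order, is $1$.
\end{corollary}

Together with the example above, the theorem also gives a
characterization.

\begin{corollary}
Let $\mathcal C$ be a class of finite groups closed under subgroups and
quotients. There is a constant $C$ such that free sequences of distinct
elements have length at most $C\sqrt{|G|}$ in every $G \in \mathcal C$
if and only if $\mathcal C$ contains only finitely many dihedral groups,
up to isomorphism.
\end{corollary}

Our constants are ineffective, since they depend on the structure theory
of approximate groups. In particular we do not determine the dependence
on $k$. It seems possible that free sequences of distinct elements of
$G \in \cG_k$ have length $O(\sqrt{|G|}+k)$ with an absolute implied
constant, but we have not proved this.

Theorem \ref{set_thm} extends to sequences with repeated terms.

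\begin{theorem} \label{sequence_thm}
For every $k$ there is $c_k>0$ with the following property. If ${\bf a}$
is a free sequence of length $m$ in a group in $\cG_k$, and no element
occurs in ${\bf a}$ more than $\mu$ times, then
$$
   |\Pi({\bf a})| \ge 1 + c_k m^2/\mu .
$$
\end{theorem}

\section{Proofs}

We prove Theorem \ref{sequence_thm}, of which Theorem \ref{set_thm} is a
special case. Throughout, $k \ge 4$ is fixed and the ambient group
belongs to $\cG_k$.

Here is the plan. We work with sequences of sets and suppose that the
number of products grows more slowly than the $d$th power of the length,
where $d \le 2$. On an interval of slow growth the terms generate a
group which is nearly abelian modulo a small normal subgroup. There they
act as translations, rotations or reflections, and Lemma
\ref{structure_lem} shows that little motion of any of these kinds is
possible. It follows that on many intervals the products fill a fixed
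proportion of a subgroup (Lemma \ref{closed_lem}). Intersecting these
product sets with a suitable normal subgroup gives a new free sequence
of sets, for which $d$ has dropped by an absolute constant (Lemma
\ref{main_lem}). By Kemperman's theorem this cannot go on for ever.
Approximate groups were applied to products of nonidentical factors in a
related way by Nguyen \cite{Ng}.

Three further results will be used. The first is a sharp form of a
theorem of Breuillard, Green and Tao \cite{BGT}. We state only its
two-dimensional case, in which the nilpotent quotient is abelian; the
number $12$ is the largest order of a finite subgroup of
$\mathrm{GL}_2(\zet)$.

\begin{theorem}[Tessera, Tointon \cite{TT}] \label{growth_thm}
There are absolute constants $c_0,t_0>0$ as follows. Let $\Gamma$ be
generated by a symmetric set $T \ni 1$ with $|T^t| \le c_0t^3|T|$ for
some $t \ge t_0$. Then $\Gamma$ has normal subgroups $N \le A$ such that
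$N \subseteq T^t$, the group $A/N$ is abelian, and $[\Gamma:A] \le 12$.
\end{theorem}

\begin{theorem}[Green, Ruzsa \cite{GR}; Tao, Vu \cite{TV}] \label{freiman}
Let $X \ni 0$ be a subset of an additive abelian group with
$|X+X| \le \kappa|X|$. Then $X$ is contained in a set
$$
  P = \{ y + n_1v_1+\cdots+n_\rho v_\rho : y \in B_0,\ |n_j| \le b_j \},
$$
where $B_0$ is a subgroup, the $b_j$ are positive integers, $\rho$ and
$|P|/|X|$ are bounded in terms of $\kappa$, and the sums
$y+\sum n_jv_j$ with $y \in B_0$ and $|n_j| \le 2b_j$ are all distinct.
\end{theorem}

The third follows from \cite[Theorem 1.6]{DGMS} by the Cauchy--Schwarz
inequality.

\begin{theorem}[DeVos, Goddyn, Mohar, \v{S}\'amal \cite{DGMS}] \label{dgms}
Consider $m$ nonzero terms in an additive abelian group, no value
occurring more than $\kappa$ times. If their set $\Sigma$ of subsequence
sums is invariant under no nonzero translation, then
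$|\Sigma| \ge m^2/(64\kappa)$.
\end{theorem}

For a nonempty set $S \subseteq G$ let $\Delta_S(x) = |Sx \setminus S|$.
The following facts go back to Erd\H{o}s and Heilbronn \cite{EH} and to
Olson \cite{Ol}; we combine them as in \cite[Lemma 2.5]{DGMS}.

\begin{observation} \label{delta_obs}
We have $\Delta_S(x^{-1}) = \Delta_S(x)$ and
$\Delta_S(xy) \le \Delta_S(x)+\Delta_S(y)$. If $0 \le \theta<1$, then at
most $|S|/(1-\theta)$ elements $x$ satisfy $\Delta_S(x) \le \theta|S|$.
\end{observation}

\begin{proof}
The symmetric difference of $S$ and $Sx$ has size $2\Delta_S(x)$, which
gives the first two statements. The last follows from
$\sum_x |Sx \cap S| = |S|^2$.
\end{proof}

\begin{observation} \label{four_obs}
Let $X_1,\ldots,X_4$ contain $1$, and let $Y \supseteq X_1X_2X_3X_4$. If
$|X_i| > \frac{9}{10}|Y|$ for each $i$, then
$X_2^{-1} \subseteq X_3X_4$.
\end{observation}

\begin{proof}
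On $X_2 \cup X_3 \cup X_4$ we have
$\Delta_{X_1} \le |Y|-|X_1| \le \frac19|X_1|$. For $x \in X_2$, the sets
$X_3^{-1}x^{-1}$ and $X_4$ therefore lie in
$\{g : \Delta_{X_1}(g) \le \frac29|X_1|\}$. This set has at most
$\frac97|Y|$ elements, so the two sets meet.
\end{proof}

\begin{observation} \label{plane_obs}
Let $v_1,v_1',\ldots,v_p,v_p'$ be real vectors such that $v_h$ and
$v_h'$ are linearly independent for each $h$. Then they have at least
$p^2/4$ distinct subsequence sums.
\end{observation}

\begin{proof}
Project generically to the plane. Changing the sign of a vector only
translates the set of sums, so we may assume that all the vectors lie in
the open upper half-plane. No direction contains more than $p$ of them,
so some ray separates them into two groups of size at least $p/2$. After
a shear this ray is vertical. Order each group, and add an initial
partial sum of the first to an initial partial sum of the second. The
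results are distinct, because a nonempty sum from one group has
coordinates of equal sign and a nonempty sum from the other has
coordinates of opposite sign.
\end{proof}

We now need some definitions. A \emph{system} is a sequence
$(D_1,\ldots,D_L)$ of subsets of $G$. For $J \subseteq \{1,\ldots,L\}$
let $\Pi(J)$ be the product of the sets $D_i \cup \{1\}$, $i \in J$, in
increasing order of $i$. Put $z(J) = |\Pi(J)|$, and let $\gen{J}$ be the
subgroup generated by $\Pi(J)$. We write $M = z(\{1,\ldots,L\})$. The
system is \emph{free} if $x_1\cdots x_r \ne 1$ whenever $r \ge 1$,
$x_j \in D_{i_j}$ and $i_1<\cdots<i_r$. To \emph{delete} an index $i$ is
to replace $D_i$ by the empty set. We write $J<J'$ if all of $J$
precedes all of $J'$. Repeated use of Theorem \ref{kemperman} gives the
following.

\begin{observation} \label{sum_obs}
In a free system, let $J_1<\cdots<J_q$ and
$E_h \subseteq \Pi(J_h) \setminus \{1\}$. Then $(E_1,\ldots,E_q)$ is
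free, and $\prod_h (E_h \cup \{1\})$ has at least $1+\sum_h|E_h|$
elements.
\end{observation}

All systems below are free and of one of two types, each carrying a
\emph{weight} $s>0$.
\begin{itemize}
\item[I.] Every nonempty $D_i$ is a singleton $\{a_i\}$, we have
$s \le 1$, and no element occurs more than $1/s$ times. Here we set
$\alpha=1$.
\item[II.] Every nonempty $D_i$ satisfies $|D_i| \ge s$ and
$|D_i| \ge \alpha|\gen{D_i}|$, where $0<\alpha \le 1$.
\end{itemize}

Fix a sufficiently large absolute integer $K$, and put
$t = \lfloor K^{0.85} \rfloor$. The letter $C$ denotes constants
depending only on $k$ and $\alpha$. An interval $I$ of indices is
\emph{slow} if $T = \Pi(I) \cup \Pi(I)^{-1}$ satisfies
$|T^t| \le c_0t^3|T|$.

\begin{lemma} \label{slow_lem}
Split an interval $I$ into intervals $I_1<\cdots<I_K$, and call $I_a$
\emph{small} if $z(I_a) \le K^{-5/2}z(I)$. Then at most $K^{0.9}$ of the
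$I_a$ are neither small nor slow.
\end{lemma}

\begin{proof}
Put $S_a = \Pi(I_1)\cdots\Pi(I_a)$, and let $I_b$ be the first part that
is not small (if there is none we are done). The ratios
$|S_a|/|S_{a-1}|$ with $a>b$ have product at most $K^{5/2}$, so at most
$10t\log K$ of them exceed $1+1/(2t)$. Take any other $a>b$ with $I_a$
not small, and let $S = S_{a-1}$ and $T = \Pi(I_a) \cup \Pi(I_a)^{-1}$.
Then $\Delta_S \le |S|/(2t)$ on $T$, and Observation \ref{delta_obs}
gives
$$
  |T^t| \le 2|S| \le 2K^{5/2}|T| \le c_0t^3|T| .
$$
Finally, $1+10t\log K \le K^{0.9}$.
\end{proof}

The next lemma is the only place where dihedral sections play a role.

\begin{lemma} \label{structure_lem}
Let $I$ be a slow interval with $z_0 = z(I)>1$, and let
$\Gamma = \gen{I}$. There are normal subgroups $B \le A$ of $\Gamma$, a
set $Z \subseteq I$ and an integer $R \ge 1$ with
$$
 [\Gamma:A] \le 12, \qquad |B| \ge s/12, \qquad R^2|B| \le Cz_0, \qquad
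 s|Z|^2 \le Cz_0,
$$
such that the following holds after $Z$ is deleted. One can mark $R-1$
indices so that $\Pi(J) \cap A \subseteq B$ for every interval
$J \subseteq I$ containing no marked index.
\end{lemma}

\begin{proof}
Let $T = \Pi(I) \cup \Pi(I)^{-1}$, and take $N \le A$ from Theorem
\ref{growth_thm}. Since $|T^3| \le C|T|$, Ruzsa's triangle inequality
gives $|T^j| \le C^j|T|$ for all $j$ (see \cite{Ta}). Write
$\bar A = A/N$ additively. The group $F = \Gamma/A$ acts on $\bar A$ by
conjugation, and each $f \in F$ has a representative $g_f \in T^{11}$.
The transfer
$$
   V(g) = \sum_{f \in F} \overline{g_{gf}^{-1}\,g\,g_f}
$$
is a homomorphism from $\Gamma$ to $\bar A$, and
$V(x) = \sum_f f\bar x$ for $x \in A$.

Let $X_j$ be the image of $T^j \cap A$ in $\bar A$. Then
$$
  X_i+X_j \subseteq X_{i+j}, \qquad fX_j \subseteq X_{j+22}, \qquad
  V(T^j) \subseteq X_{12(j+22)} .
$$
Put $\delta = \lceil 3/\alpha \rceil$ and $X = X_{12(\delta+22)}$. We
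have $|N||X| \ge |T^2 \cap A| \ge |T|/12$, while $N \subseteq T^t$ gives
$|N||X+X| \le C|T|$. Hence $X$ lies in a set $P$ as in Theorem
\ref{freiman}, with $\rho \le C$ and $|N||P| \le Cz_0$.

Let $\lambda : P \to \zet^\rho$ record the coefficients
$(n_1,\ldots,n_\rho)$. Then $\lambda(x+y) = \lambda(x)+\lambda(y)$
whenever $x,y,x+y \in P$. In particular, every subgroup contained in $P$
lies in $B_0$. On $P^* = \bigcap_f fP$, which contains $X_{24}$, define
$$
  \Lambda(x) = (\lambda(fx))_{f \in F}, \qquad
  \|x\| = \max_{f,j} |\lambda_j(fx)|/b_j .
$$
Note that $\Lambda(fx)$ is obtained from $\Lambda(x)$ by permuting
coordinates. Define $B$ by $B/N = \bigcap_f fB_0$. Then $B$ is normal in
$\Gamma$, the zero set of $\Lambda$ is $B/N$, and $|B| \le Cz_0$.

\medskip\noindent\emph{Translations.}
Let $Z = \{ i \in I : V(D_i) \not\subseteq B_0 \}$. In type II we have
$\gen{D_i} \subseteq T^\delta$, because in the Cayley graph of
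$\gen{D_i}$ the unit balls around every third vertex of a geodesic are
disjoint. So the subgroups $V(\gen{D_i})$ and
$f\,\overline{\gen{D_i} \cap A}$ lie in $P$, and hence in $B_0$. Thus
$Z = \emptyset$ and $\gen{D_i} \cap A \le B$, which gives $|B| \ge s/12$.

In type I we have $|B| \ge 1 \ge s$. Suppose $Z \ne \emptyset$, and let
$\kappa$ be the largest multiplicity in the sequence
$(V(a_i)+B_0)_{i \in Z}$. Its set $\Sigma$ of subsequence sums is the
image of $V(\Pi(I)) \subseteq P$ in $\bar A/B_0$. So $\Sigma$ contains
$0$ but no nontrivial subgroup, and Theorem \ref{dgms} applies. Some set
$U$ of at least $s\kappa$ distinct elements $a_i$ has a single image in
$\bar A/B_0$. Therefore
$$
  Cz_0 \ge |T^2| \ge |\Pi(I)U| \ge |\Sigma||U| \ge s|Z|^2/64 .
$$

Delete $Z$, and call an interval $J \subseteq I$ \emph{moving} if
$\Pi(J) \cap A \not\subseteq B$. Repeatedly remove from $I$ its shortest
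moving initial segment, and mark the last index of that segment. Suppose
this produces $q$ segments, and put $R = q+1$. Every moving interval
contains a marked index, so it remains to bound $q$.

From the product set of the $h$th segment choose $x_h \in A \setminus B$.
Every subsequence sum of the $\bar x_h$ lies in $X_1$. Summing positive
and negative terms separately, we get
$\sum_h |\lambda_j(f\bar x_h)| \le 2b_j$ for all $f$ and $j$. Hence
\begin{equation} \label{norms}
   \sum_h \|\bar x_h\| \le 24\rho .
\end{equation}

\medskip\noindent\emph{Reflections.}
Suppose that $\Lambda(f\bar x_h) = -\Lambda(\bar x_h)$ for some $f$. Let
$x$ and $g$ be the images of $x_h$ and $g_f$ in $\Gamma/B$. Then
$gxg^{-1} = x^{-1}$. For $1 \le j \le 1/\|\bar x_h\|$ we have
$j\bar x_h \in P^*$ and $\Lambda(j\bar x_h) = j\Lambda(\bar x_h) \ne 0$,
so the order $\omega$ of $x$ exceeds $1/\|\bar x_h\|$. The subgroup
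$\gen{g^2}$ is central in $\gen{x,g}$ and meets $\gen{x}$ in at most two
elements. If $\omega \ge 5$, it follows that $\gen{x,g}/\gen{g^2}$ is
dihedral of order at least $\omega$. Thus $\omega \le k$ and
$\|\bar x_h\| > 1/k$. By (\ref{norms}), there are at most $24\rho k$
such indices $h$.

\medskip\noindent\emph{Rotations.}
Consider any other $h$. Since $Z$ has been deleted, $V(x_h) \in B_0$,
and so $\sum_f \lambda(f\bar x_h) = 0$. The summands are not all zero,
hence not all equal, and therefore
$\Lambda(f\bar x_h) \ne \Lambda(\bar x_h)$ for some $f$. These two
vectors have the same length and are not opposite, so they are linearly
independent. Let $p$ be the largest number of indices $h$ served by a
single $f$, so that $q \le 24\rho k+12p$. The subsequence sums of the
corresponding $2p$ elements $\bar x_h, f\bar x_h$ lie in
$X_1+fX_1 \subseteq P^*$. By Observation \ref{plane_obs}, $\Lambda$
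takes at least $p^2/4$ values on them. So $P^*$ contains at least
$p^2/4$ cosets of $B/N$, and $p^2|B| \le 4|N||P| \le Cz_0$. This gives
$R^2|B| \le Cz_0$.
\end{proof}

\begin{lemma} \label{parts_lem}
In the setting of Lemma \ref{structure_lem}, delete $Z$ and partition
$I$ into intervals. Then all but at most $CR$ of the parts may be
declared \emph{good}, in such a way that $|\gen{J}| \le Cz_0$ for each
good part $J$ and
$$
   \sum_{J\ \mathrm{good}} (z(J)-1) \le Cz_0/R^2 .
$$
These bounds persist under further deletions.
\end{lemma}

\begin{proof}
Discard the parts that contain a marked index. Put two remaining parts
in the same class if no marked index separates them and their product
sets have the same image in $F = \Gamma/A$. There are at most $2^{12}R$
classes. Discard the last $24$ parts of each class, and call the rest
good.

Let $J_0$ be good, let $J_1,\ldots,J_{24}$ be the next parts in its
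class, and let $Y \ni 1$ be their common image in $F$. Since
$Y^{12} = \gen{Y}$, for each $f \in \gen{Y}$ we may choose
$y_f \in \Pi(J_{13})\cdots\Pi(J_{24})$ with image $f^{-1}$. If
$x \in \Pi(J_0)\cdots\Pi(J_{12})$ has image $f$, then $xy_f \in B$ by
Lemma \ref{structure_lem}. Thus the image of such an $x$ in $\Gamma/B$
is determined by its image in $F$. Consequently
$\Pi(J_0),\ldots,\Pi(J_{12})$ have a common image $Y'$ in $\Gamma/B$,
and $|(Y')^{13}| \le 12$. So $|\gen{Y'}| \le 12$ and
$|\gen{J_0}| \le 12|B| \le Cz_0$.

Taking the most frequent image $f$ in $\Pi(J_0) \setminus \{1\}$, we
also find at least $(z(J_0)-1)/12$ elements $xy_f$ in
$B \cap \Pi(J_0 \cup \cdots \cup J_{24})$. By freeness none of them is
$1$. Now fix $Y$, and fix the position of $J_0$ in its class modulo
$25$. The resulting sets $J_0 \cup \cdots \cup J_{24}$ follow one
another in order, so Observation \ref{sum_obs} gives
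$\sum (z(J_0)-1) \le 12|B|$ for these parts. Summing over at most
$25 \cdot 2^{12}$ choices completes the proof.
\end{proof}

We organize intervals into a tree. The \emph{nodes of depth $j$} are the
$K^j$ intervals $\{ i : (a-1)L/K^j < i \le aL/K^j \}$, and each node is
the union of its $K$ \emph{children}. A \emph{random branch} starts at
the root and repeatedly passes to a uniformly chosen child. Asymptotic
notation will refer to an infinite family of systems of one type with a
common $\alpha$; the group, $L$, $M$ and $s$ may vary. If no $D_i$ is
empty, then $M > sL$ by Observation \ref{sum_obs}, so $M = o(sL^2)$
forces $L \to \infty$.

\begin{lemma} \label{closed_lem}
Consider a family of systems of nonempty sets with $M = o(sL^2)$, and
suppose that for some fixed $\gamma>0$ we have
\begin{equation} \label{regular}
   z(J) \ge \gamma\,(|J|/L)^2M \qquad
   \mbox{for all } J \subseteq \{1,\ldots,L\}.
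\end{equation}
There are $C_1 = C_1(k,\alpha)$ and $w_0 = w_0(k,\alpha,\gamma)$ such
that, for each fixed $j_0 \ge w_0$, we can delete $o(L)$ indices from
all but finitely many of the systems and obtain the following. Call a
node $J$ \emph{closed} if $|\gen{J}| \le C_1z(J)$. Then for each
$w_0 \le j \le j_0$, with probability at least $1-2^{-j}$ a random
branch has at least $j/20$ closed nodes of depth at most $j$.
\end{lemma}

\begin{proof}
We keep $M$ at its original value. If $o(L)$ indices have been deleted,
then by (\ref{regular}) every node $J$ of any fixed depth $i$ eventually
satisfies
\begin{equation} \label{node_bound}
   z(J) \ge 2 \qquad\mbox{and}\qquad z(J) \ge \tfrac12\gamma K^{-2i}M .
\end{equation}

In such a system, let $I$ be a slow node of depth at most $j_0$, and
take $Z$ and $R$ from Lemma \ref{structure_lem}. Both $|Z|$ and $R$ are
at most $C\sqrt{M/s} = o(L)$. We first show that $R$ is bounded. With
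$C$ as in Lemma \ref{parts_lem}, split $I$ into $q = \lceil 2CR \rceil$
intervals of nearly equal length. After $Z$ is deleted, the good parts
still contain at least $|I|/3$ undeleted indices. By (\ref{regular}) and
the Cauchy--Schwarz inequality,
$$
  \frac{\gamma M}{2q}\Bigl(\frac{|I|}{3L}\Bigr)^2
  \le \sum_{J\ \mathrm{good}} (z(J)-1) \le \frac{CM}{R^2} .
$$
So $R$ is bounded in terms of $k$, $\alpha$, $\gamma$ and $j_0$. Let
$r_0$ be a sufficiently large integer depending on $k$ and $\alpha$, and
fix $j_1$ exceeding $j_0+2r_0+\lceil 1.1\log_K R \rceil$ for all such $R$.

We delete in rounds. In each round we delete the sets $Z$ belonging to
all currently slow nodes of depth at most $j_0$. A bounded number of
rounds deletes $o(L)$ indices. By (\ref{node_bound}), within a bounded
number of rounds there is one in which no node of depth at most $j_1$
loses more than half of its products. Stop after that round. Write $z^+$
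for the sizes before it and $z$ for the sizes after it. The words small
and slow, and the numbers $R$, will refer to the system before it.

Cut the random branch into \emph{steps} as follows. A step starting at a
node $I$ first passes to a child $I'$. If $I'$ is small, or is not slow,
the step ends there. Otherwise let $R$ belong to $I'$ and put
$r = \lceil 1.1\log_K R \rceil$. The step descends $r$ further levels if
$r>r_0$, and $2r_0$ further levels if $r \le r_0$. A step of total
length $\ell$ ending at $I^*$ is \emph{fast} if
$z^+(I^*) \le K^{-5\ell/2}z^+(I)$. There are four cases.
\begin{enumerate}
\item If $I'$ is small, the step is fast.
\item If $I'$ is neither small nor slow, call the step \emph{bad}. By
Lemma \ref{slow_lem} this has probability at most $K^{-1/10}$.
\item If $r>r_0$, call the step bad unless it is fast. Apply Lemma
\ref{parts_lem} to the $K^r$ possible endpoints. At most
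$CR \le CK^{r/1.1}$ are not good. An endpoint $J$ of a bad step has
$z(J)-1 \ge \frac14K^{-5(r+1)/2}z^+(I)$, so at most
$CK^{5r/2}/R^2 \le CK^{0.7r}$ such endpoints are good. Given $I'$, the
step is therefore bad with probability at most $K^{-r/20}$.
\item If $r \le r_0$, apply Lemma \ref{parts_lem} to the nodes $r_0$
levels below $I'$, and call the step bad if the one it visits is not
good. Given $I'$, this has probability at most
$CRK^{-r_0} \le K^{-r_0/20}$. If the step is neither bad nor fast, each
of its last $r_0+1$ nodes $J$ satisfies
$$
   |\gen{J}| \le Cz^+(I) \le 2CK^{5(2r_0+1)/2}z(J) .
$$
Let $C_1$ be the last constant, so that these nodes are closed.
\end{enumerate}
In cases 3 and 4, a step of length $\ell$ is bad with conditional
probability at most $K^{-\ell/60}$. Let $e$ be the length of a step if
it is bad, and $0$ otherwise. Whatever the starting node,
$$
  \mathbb{E}\,K^{e/120} \le 1 + K^{-1/10+1/120} + K^{-1/120} \le 2 .
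$$

Take steps until a depth $j' \ge j$ is reached; then $j' \le j_1$. There
are at most $j$ steps, so by Markov's inequality the bad ones have total
length at least $j/20$ with probability at most
$2^jK^{-j/2400} \le 2^{-j}$. Suppose this does not happen. By
(\ref{node_bound}), the fast steps have total length at most
$\frac45j'+\frac25\log_K(2/\gamma)$. The steps that are neither bad nor
fast thus have total length at least
$\frac3{20}j-\frac25\log_K(2/\gamma)$. More than half of the nodes they
enter are closed, and at most $2r_0$ of those nodes lie below depth $j$.
This leaves at least $j/20$ closed nodes if $w_0$ is large enough.
\end{proof}

Call a real number $d$ \emph{attainable} if there is a family of free
systems of nonempty sets with $M = o(sL^d)$. Since $M>sL$, every
attainable number exceeds $1$. Set
$$
   \eta = \tfrac1{200}\log_K\tfrac{10}{9} .
$$
As $K$ is large, $\eta \le 1/4000$. It is important that $\eta$ does not
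depend on $\alpha$.

\begin{lemma} \label{main_lem}
If $d \le 2$ is attainable, then so is $d-\eta/2$.
\end{lemma}

\begin{proof}
Take a family with $M = o(sL^d)$. Restrict each system to a nonempty set
$J$ of indices minimizing $z(J)/|J|^d$, and renumber. We still have
$M = o(sL^d)$, and now $z(J) \ge (|J|/L)^dM$ for every $J$. Lemma
\ref{closed_lem} provides a closed node of bounded depth. Restrict to
its undeleted indices, renumber again, and let $H$ be the group
generated by the remaining sets. For some fixed $\gamma>0$ we then have
$$
   |H| = o(sL^d) \qquad\mbox{and}\qquad
   z(J) \ge \gamma\,(|J|/L)^d|H| \quad\mbox{for all } J .
$$
So Lemma \ref{closed_lem} applies to this family too. After $o(L)$
deletions, the nodes $I$ of any fixed depth $j$ eventually satisfy
\begin{equation} \label{lower}
   z(I) \ge 2 \qquad\mbox{and}\qquad
   z(I) \ge \tfrac12\gamma K^{-dj}|H| .
\end{equation}

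Let $w$ be an integer, large in terms of $k$, $\alpha$ and $\gamma$.
When (\ref{lower}) holds, the nodes of depth at most $w$ generate
boundedly many subgroups of $H$, each of bounded index. The intersection
$N$ of all their conjugates therefore has index at most some
$f(w,\gamma)$. Choose $j_0>w$ with $K^{\eta j_0} > f(w,\gamma)$ and make
the deletions of Lemma \ref{closed_lem}. Fix one system for which the
conclusion of that lemma holds and (\ref{lower}) holds down to depth
$j_0+1$, and define $N$ for this system.

For a node $I$, let $\bar z(I)$ be the size of the image of $\Pi(I)$ in
$H/N$, and put
$$
   u(I) = \log_K \bigl( [H:N]/\bar z(I) \bigr) .
$$
Then $0 \le u < \eta j_0$, and $u$ does not decrease along a branch. A
child $I'$ of $I$ is \emph{steady} if
$$
  \bar z(I') > \tfrac9{10}\bar z(I) \qquad\mbox{and}\qquad
  z(I') \ge K^{-500}z(I) .
$$
A node is \emph{rich} if it has at least four steady children. A node
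$I$ of depth $j$ is \emph{useful} if it is closed and rich,
$w \le j \le j_0$, and $u(I) \ge \eta j$.

\bigskip\noindent\textbf{Claim.} A random branch $I_0,I_1,\ldots$
contains a useful node with probability at least $\frac12$.

\medskip
Put $h = \lceil w/40 \rceil$, and consider the following events.
\begin{enumerate}
\item[(a)] For all $w \le j \le j_0$, at least $j/20$ of
$I_0,\ldots,I_j$ are closed.
\item[(b)] For all $w \le j \le j_0$, there are at most $j/200$ indices
$i<j$ for which $I_i$ is not rich but $I_{i+1}$ is steady.
\item[(c)] $z(I_h) \le K^{-w/80}|H|$.
\end{enumerate}
For a given $j$, (a) fails with probability at most $2^{-j}$, and (b)
fails with probability at most $2^j(3/K)^{j/200} \le 2^{-j}$. By
Observation \ref{sum_obs}, the values of $z$ at depth $h$ sum to at most
$2|H|$, so (c) fails with probability at most $2K^{-w/80}$. Thus all
three events occur with probability at least $\frac12$. Assume that they
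do.

By (a), some $I_i$ with $h \le i \le w$ is closed. Since
$N \le \gen{I_i}$, (c) gives
$\bar z(I_i) \le |\gen{I_i}|/|N| \le C_1K^{-w/80}[H:N]$. Hence
$u(I_w) \ge w/100$. Let $\tau$ be the least $j \ge w$ with
$u(I_j)<\eta j$. Then $\tau \le j_0$, and $\eta\tau > w/100$ gives
$\tau > 40w$. By (a), at least $\tau/50$ of the nodes $I_j$ with
$\tau/40 \le j<\tau$ are closed. All of them have $j \ge w$ and
$u(I_j) \ge \eta j$.

Now examine $I_1,\ldots,I_\tau$. A failure of the first condition for
steadiness raises $u$ by at least $200\eta$, so there are at most
$\tau/200$ such failures. By (\ref{lower}), the second condition fails
at most $\tau/200$ times. Together with (b), this shows that at most
$3\tau/200$ of $I_0,\ldots,I_{\tau-1}$ are not rich. Since
$3\tau/200<\tau/50$, one of our closed nodes is rich, and the claim
follows.

\bigskip
As $\sum_{j \ge w} j^{-2}<\frac12$, there is a depth $j \ge w$ with
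$L' \ge K^j/j^2$ useful nodes. For each of them put
$$
   D_I = (\Pi(I) \cap N) \setminus \{1\} .
$$
In their natural order these sets form a free system in $N$, by
Observation \ref{sum_obs}.

Let $J_1<J_2<J_3<J_4$ be steady children of such a node $I$. Some coset
of $N$ contains at least $(z(J_2)-1)/\bar z(I)$ elements of
$\Pi(J_2) \setminus \{1\}$. Observation \ref{four_obs}, applied in
$H/N$, gives $y \in \Pi(J_3)\Pi(J_4)$ in the inverse coset.
Multiplication on the right by $y$ takes those elements into $D_I$, so
$$
   |D_I| \ge \frac{z(I)}{2K^{500}\,\bar z(I)} .
$$
On the other hand $I$ is closed, and therefore
$$
   |\gen{D_I}| \le |\gen{I} \cap N| \le \frac{|\gen{I}|}{\bar z(I)}
   \le \frac{C_1z(I)}{\bar z(I)} .
$$
The new system is thus of type II with $\alpha' = 1/(2C_1K^{500})$,
which does not depend on $w$. By (\ref{lower}) and $u(I) \ge \eta j$, we
may take its weight to be
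$$
   s' = \tfrac14\gamma K^{-500}K^{-(d-\eta)j}|N| .
$$
Its number $M'$ of products is at most $|N|$, so
$$
  \frac{M'}{s'(L')^{d-\eta/2}} \le
  4\gamma^{-1}K^{500}\,j^4K^{-\eta j/2} .
$$
The right side tends to zero as $w \to \infty$. The systems obtained for
increasing $w$ show that $d-\eta/2$ is attainable.
\end{proof}

The two main theorems now follow quickly.

\begin{proofof}{Theorem \ref{sequence_thm}}
If the theorem fails for $k$, there are nonempty free sequences in
groups of $\cG_k$ with $(|\Pi({\bf a})|-1)\mu/m^2 \to 0$. Regard them as
systems of type I with $L=m$ and $s=1/\mu$. Since $M \ge 2$, we have
$M = o(sL^2)$, so $2$ is attainable. Finitely many applications of Lemma
\ref{main_lem} then give an attainable number which is at most $1$, and
this is impossible.
\end{proofof}

\begin{proofof}{Theorem \ref{set_thm}}
Apply Theorem \ref{sequence_thm} with $\mu=1$.
\end{proofof}

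\begin{thebibliography}{99}

\bibitem{BGT} E. Breuillard, B. Green and T. Tao, The structure of
approximate groups, Publ. Math. IH\'ES 116 (2012), 115--221.

\bibitem{DGMS} M. DeVos, L. Goddyn, B. Mohar and R. \v{S}\'amal, A
quadratic lower bound for subset sums, Acta Arith. 129 (2007), 187--195.

\bibitem{Er} P. Erd\H{o}s, Problems and results on combinatorial number
theory, in: A Survey of Combinatorial Theory, North-Holland, 1973,
117--138.

\bibitem{EH} P. Erd\H{o}s and H. Heilbronn, On the addition of residue
classes mod $p$, Acta Arith. 9 (1964), 149--159.

\bibitem{GJM} N. K. Godara, R. Joshi and E. Mazumdar, An algebraic
approach towards a conjecture on the Davenport constant,
arXiv:2407.01148.

\bibitem{GR} B. Green and I. Z. Ruzsa, Freiman's theorem in an arbitrary
abelian group, J. London Math. Soc. 75 (2007), 163--175.

\bibitem{HZ} D. Han and Q. Zhong, Zero-sum free subset sums and Olson
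constants, arXiv:2612.03591.

\bibitem{Ke} J. H. B. Kemperman, On complexes in a semigroup, Indag.
Math. 18 (1956), 247--254.

\bibitem{Liu} C. Liu, The minimum number of subset sums of a
zero-sum-free set, arXiv:2610.38373.

\bibitem{Ng} H. H. Nguyen, Anti-concentration of inhomogeneous random
walks, preprint, 2015.

\bibitem{Ol} J. E. Olson, Sums of sets of group elements, Acta Arith. 28
(1975), 147--156.

\bibitem{OW} J. E. Olson and E. T. White, Sums from a sequence of group
elements, in: Number Theory and Algebra, Academic Press, 1977, 215--222.

\bibitem{Sz} E. Szemer\'edi, On a conjecture of Erd\H{o}s and Heilbronn,
Acta Arith. 17 (1970), 227--229.

\bibitem{Ta} T. Tao, Product set estimates for non-commutative groups,
Combinatorica 28 (2008), 547--594.

\bibitem{TV} T. Tao and V. Vu, John-type theorems for generalized
arithmetic progressions and iterated sumsets, Adv. Math. 219 (2008),
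428--449.

\bibitem{TT} R. Tessera and M. Tointon, Balls in groups: volume,
structure and growth, arXiv:2403.02485.

\bibitem{Wh} E. T. White, Ordered sums of group elements, J. Combin.
Theory Ser. A 24 (1978), 118--121.

\end{thebibliography}

\end{document}
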